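\documentclass[11pt]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\newtheorem*{PROPA}{Proposition A}
\newtheorem*{PROPB}{Proposition B}
\newtheorem*{PROPC}{Proposition C}
\newtheorem*{THM}{Main Theorem}
\newtheorem*{CORA}{Corollary A}
\newtheorem*{CORB}{Corollary B}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem}{Problem}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\A{\mathbb A}
\newcommand\B{\mathbb B}
\newcommand\cc{\mathfrak c}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\cf}{cf}
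\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{Im}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\hL}{hL}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Add}{Add}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\ch{\textsf{\textup{CH}}}

\subjclass[2020]{Primary 54A25; Secondary 54G05, 06E10, 03E35}

\begin{document}
\begin{abstract}
By a theorem of Balcar and Fran\v ek, the character, the spread and the hereditary Lindel\"of degree of an infinite compact extremally disconnected space all coincide with its weight.
Van Douwen asked whether these three equalities hold for compact $F$-spaces, or at least for compact basically disconnected spaces.

We show in \zfc\ that a single compact basically disconnected space can violate all three, and with the largest possible gap.
Its algebra of clopen sets may be taken to be $\mu^+$-complete for any prescribed cardinal $\mu$.
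\end{abstract}

\title{Basically disconnected compacta of small spread and large weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
All spaces in this paper are Hausdorff. We write $w$, $\chi$, $s$, $\hL$ and $\hd$ for weight, character, spread, hereditary Lindel\"of degree and hereditary density.
Every infinite compact space $X$ satisfies the following inequalities (see \cite{Ju}):
\begin{equation}\label{bounds}
\begin{gathered}
\chi(X),\,s(X)\le\hL(X)\le w(X),\qquad s(X)\le\hd(X)\le w(X),\\
w(X)\le\min\{2^{\chi(X)},2^{s(X)}\}.
\end{gathered}
\end{equation}
In general, the weight may exceed all four of the other functions, as it does in the double arrow space of Alexandroff and Urysohn \cite{AU}.
For Stone spaces of complete Boolean algebras, this is ruled out by a classical theorem.

\begin{thm}[Balcar and Fran\v ek, \cite{BF}] Every infinite complete Boolean algebra $\A$ has an independent subset of size $|\A|$.
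Consequently, $\chi(X)=s(X)=\hL(X)=w(X)$ for every infinite compact extremally disconnected space $X$.
\end{thm}

How much completeness does the second sentence require?
A compact space is \emph{basically disconnected} iff it is the Stone space of a countably complete Boolean algebra.
Every such space is an \emph{$F$-space}, meaning that disjoint cozero sets have disjoint closures.
These weaker properties already put severe constraints on cardinal functions.
For instance, an infinite compact $F$-space contains a copy of $\beta\omega$ (see \cite{GJ}), so that each of our five functions is at least $\cc:=2^{\aleph_0}$.
Van Douwen made a systematic study of such constraints in 1981 \cite{vD}, and he posed the following problem.

\begin{problem}[van Douwen] Suppose that $X$ is an infinite compact $F$-space. Must $\chi(X)$, or $\hL(X)$, or $s(X)$ be equal to $w(X)$? What if $X$ is basically disconnected?
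\end{problem}

This is Problem~A10 of the collection \cite{Pe}, where the only progress recorded is the extremally disconnected case. We are not aware of any later answer, even a consistent one.
Here, all parts of the problem are answered in the negative, in \zfc.

Taken by itself, the character can be handled by a countably complete analogue of the Alexandroff duplicate.

\begin{PROPA} For every infinite cardinal $\kappa=\kappa^{\aleph_0}$, there is a compact basically disconnected space of character $\kappa$ and weight $2^\kappa$.
\end{PROPA}

That space has $2^\kappa$ isolated points, so it says nothing about $s$ and $\hL$. For those, we turn to linear orders.

\begin{defn}\label{field} Let $\mu$ be an infinite cardinal, and let $L$ be an infinite linear order.
\begin{enumerate}
\item A \emph{$\mu$-field} is a field of sets that is closed under unions of at most $\mu$ of its members.
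\item $\A_\mu(L)$ is the $\mu$-field on $L$ generated by the sets $I_z:=\{y\in L\mid y\le z\}$, for $z\in L$.
\item A set $D\s L$ is \emph{separating} iff for all $y<z$ in $L$, there is $d\in D$ with $y\le d<z$.
\end{enumerate}
\end{defn}

A $\mu$-field is a $\mu^+$-complete Boolean algebra, and so its Stone space is basically disconnected.

\begin{THM} Suppose that $\mu$ is an infinite cardinal, and $\kappa=\kappa^\mu\ge2^{2^\mu}$.

If $L$ is an infinite linear order with a separating subset of size $\le\kappa$, then the Stone space $X$ of $\A_\mu(L)$ satisfies $\hL(X)\le\kappa$ and $\hd(X)\le\kappa$.
\end{THM}

In algebraic terms, the first conclusion says that every ideal of $\A_\mu(L)$ is generated by at most $\kappa$ elements.
For the ordinary interval algebra of $L$, this is well known: one splits an element into finitely many intervals and treats each endpoint separately.
An element of $\A_\mu(L)$ may have $\mu$ many endpoints, and the coordinatewise order on ${}^\mu L$ is far from linear.
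We therefore compare two elements modulo each ultrafilter on $\mu$.
Every such comparison takes place in a linear order with no monotone $\kappa^+$-sequences, and the compactness of $\beta\mu$ assembles the comparisons into a finite cover.

\begin{CORA} Suppose that $\mu$ is an infinite cardinal, and $\kappa=\kappa^\mu\ge2^{2^\mu}$.

Then there is a $\mu^+$-complete Boolean algebra whose Stone space $X$ satisfies
$$\chi(X)=s(X)=\hL(X)=\hd(X)=\kappa\quad\text{and}\quad w(X)=\kappa^+.$$
\end{CORA}

The instance $\mu=\aleph_0$, $\kappa=2^\cc$ settles van Douwen's problem. As $\mu$ is arbitrary, no fixed degree of completeness suffices for any of the three equalities.
The upper bound on the weight in \eqref{bounds} is attained as well, for example at $\kappa=\beth_{\omega_1}$:

\begin{CORB} Suppose that $\mu$ is an infinite cardinal, and $\kappa$ is a strong limit cardinal with $\cf(\kappa)>\mu$.

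Then there is a $\mu^+$-complete Boolean algebra whose Stone space $X$ satisfies
$$\chi(X)=s(X)=\hL(X)=\hd(X)=\kappa\quad\text{and}\quad w(X)=2^\kappa.$$
\end{CORB}

Our last two results concern the least possible value of the spread, namely $\cc$. For arbitrary linear orders, the Main Theorem does not reach that low.

\begin{PROPB} There is a linear order $L$ with a separating subset of size $\le\cc$ such that the Stone space of $\A_{\aleph_0}(L)$ has spread greater than $\cc$.
\end{PROPB}

For a generic linear order, however, it does.

\begin{PROPC} Suppose that \ch\ holds, and $\lambda=\lambda^{\aleph_1}$ is an infinite cardinal.

After adding $\lambda$ Cohen subsets of $\omega_1$, there is a compact basically disconnected space $X$ with
$\chi(X)=s(X)=\hL(X)=\hd(X)=\cc=\aleph_1$ and $w(X)=2^\cc=\lambda$.
\end{PROPC}

We do not know whether \zfc\ alone provides a compact $F$-space of spread $\cc$ and weight $>\cc$.

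Among earlier works, the closest in technique is Shelah's study \cite{Sh} of products and ultraproducts of interval algebras by means of $\sigma$-entangled linear orders.
The density argument behind Proposition~C is of the kind familiar from that theory, which goes back to Abraham and Shelah \cite{AS}. The Main Theorem requires no entangledness.
The proof of Proposition~B is an infinite version of a construction of scrambling families of linear orders; see Spencer \cite{Sp}.

\subsection*{Notation}
The Stone space of a Boolean algebra $\A$ is denoted by $\St(\A)$. If $\A$ is infinite, then $w(\St(\A))=|\A|$.
The character of a point $p\in\St(\A)$ is the least size of a base for the ultrafilter $p$.
For a linear order $L$ and $z\in L$, write $I^0_z:=I_z$ and $I^1_z:=L\setminus I_z$.
For distinct $y,z\in{}^\rho2$, write $\Delta(y,z):=\min\{\xi<\rho\mid y(\xi)\neq z(\xi)\}$.
Subsets of ${}^\rho2$ are ordered lexicographically. Ultrafilters are allowed to be principal.

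\section{Fields of sets generated by a linear order}

Throughout this section, $\mu$ and $\kappa$ are infinite cardinals with $\kappa^\mu=\kappa$, $L$ is an infinite linear order, and $D$ is a separating subset of $L$ of size $\le\kappa$.

For $S\s L$, let $\A(S)$ be the $\mu$-field on $L$ generated by $\{I_z\mid z\in S\}$. Write $\A:=\A(L)=\A_\mu(L)$ and $\B:=\A(D)$.
The field $\A(S)$ is obtained from its generators in $\mu^+$ rounds of taking complements and unions of size $\le\mu$, so that $|\A(S)|\le(|S|+2)^\mu$. Hence
\begin{equation}\label{size}
|\B|\le\kappa\quad\text{and}\quad|L|\le|\A|\le|L|^\mu.
\end{equation}
Also, $\bigcup\{\A(S)\mid S\in[L]^{\le\mu}\}$ is a $\mu$-field containing all the generators of $\A$, and so it equals $\A$.

\begin{defn} A \emph{shape} is a triple $\tau=(b,\langle c_i\mid i<\mu\rangle,\varepsilon)$ such that:
\begin{itemize}
\item $b$ and the $c_i$'s are pairwise disjoint, possibly empty, members of $\B$;
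\item $\varepsilon$ is a function from $\mu$ to $2$.
\end{itemize}
For such a shape and for $x\in{}^\mu L$, let
$$a_\tau(x):=b\cup\bigcup_{i<\mu}\bigl(c_i\cap I^{\varepsilon(i)}_{x(i)}\bigr).$$
\end{defn}

By \eqref{size} and $\kappa^\mu=\kappa$, there are at most $\kappa$ shapes.

\begin{lemma}\label{normal} Every $a\in\A$ is equal to $a_\tau(x)$ for some shape $\tau$ and some $x\in{}^\mu L$.
\end{lemma}
\begin{proof} Fix $S\in[L]^{\le\mu}$ with $a\in\A(S)$. Fix $E\in[D]^{\le\mu}$ such that for all $y<z$ in $S$, some $e\in E$ satisfies $y\le e<z$. For $z\in S$, put
$$l_z:=\bigcup\{I_e\mid e\in E,\ e<z\},\qquad r_z:=\bigcap\{I_e\mid e\in E,\ z\le e\},\qquad c_z:=r_z\setminus l_z,$$
where an empty intersection is understood to be $L$. These three sets belong to $\B$, and $l_z\s I_z\s r_z$.

If $y<z$ are in $S$, then $r_y\s I_e\s l_z$ for some $e\in E$. It follows that
\begin{equation}\label{cells}
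c_y\cap c_z=\emptyset,\qquad c_y\s I_z,\qquad c_z\cap I_y=\emptyset.
\end{equation}
Let $c:=\bigcup_{z\in S}c_z$, which is again a member of $\B$.

\begin{claim} $a\setminus c\in\B$, and for each $z\in S$, the set $a\cap c_z$ is one of $\emptyset$, $c_z$, $c_z\cap I^0_z$, $c_z\cap I^1_z$.
\end{claim}
\begin{proof} The subsets of $L$ having these two properties form a $\mu$-field. So it suffices to check that $I_y$ has them, for every $y\in S$.
From $l_y\s I_y\s l_y\cup c_y$, we get $I_y\setminus c=l_y\setminus c\in\B$.
The trace of $I_y$ on $c_y$ is $c_y\cap I_y^0$. By \eqref{cells}, its trace on any other $c_z$ is $\emptyset$ or $c_z$.
\end{proof}

Let $S':=\{z\in S\mid a\cap c_z\notin\{\emptyset,c_z\}\}$ and $b:=a\setminus\bigcup_{z\in S'}c_z$.
Then $b$ is the union of $a\setminus c$ with some of the $c_z$'s, so that $b\in\B$.
For each $z\in S'$, pick $j_z<2$ with $a\cap c_z=c_z\cap I_z^{j_z}$. Then
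$$a=b\cup\bigcup_{z\in S'}(c_z\cap I_z^{j_z}).$$
To obtain $\tau$ and $x$, index $S'$ injectively by a subset of $\mu$. At every unused index $i<\mu$, take $c_i:=\emptyset$ and choose $\varepsilon(i)$ and $x(i)$ arbitrarily.
\end{proof}

\begin{defn} Let $\tau=(b,\langle c_i\mid i<\mu\rangle,\varepsilon)$ be a shape. For $x,y\in{}^\mu L$, put
$$K_\tau(x,y):=\bigl\{i<\mu\bigm| I^{\varepsilon(i)}_{x(i)}\s I^{\varepsilon(i)}_{y(i)}\bigr\}.$$
For an ultrafilter $u$ on $\mu$, write $x\le_{\tau,u}y$ iff $K_\tau(x,y)\in u$, and write $y<_{\tau,u}x$ iff $K_\tau(x,y)\notin u$.
\end{defn}

\begin{lemma}\label{monotone} For every shape $\tau$ and every ultrafilter $u$ on $\mu$, no sequence $\langle x_\alpha\mid\alpha<\kappa^+\rangle$ of elements of ${}^\mu L$ is $<_{\tau,u}$-increasing or $<_{\tau,u}$-decreasing.
\end{lemma}
\begin{proof} Let $\le_u$ and $<_u$ denote the usual ultrapower relations on ${}^\mu L$.
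The function $\varepsilon$ of $\tau$ is constant on a set in $u$. If its value there is $0$, then $<_{\tau,u}$ is $<_u$. Otherwise, it is the reverse of $<_u$. Thus, we may work with $<_u$.

$\br$ Suppose that the sequence is $<_u$-increasing. As $D$ is separating, for each $\alpha<\kappa^+$ we can choose, coordinate by coordinate, some $d_\alpha\in{}^\mu D$ with $x_\alpha\le_u d_\alpha<_u x_{\alpha+1}$.
For $\alpha<\beta$, we have $d_\alpha<_ux_{\alpha+1}\le_ux_\beta\le_ud_\beta$.

$\br$ Suppose that it is $<_u$-decreasing. This time, choose $d_\alpha\in{}^\mu D$ with $x_{\alpha+1}\le_ud_\alpha<_ux_\alpha$.
For $\alpha<\beta$, we have $d_\beta<_ux_\beta\le_ux_{\alpha+1}\le_ud_\alpha$.

In both cases, $\alpha\mapsto d_\alpha$ is injective, whereas $|{}^\mu D|\le\kappa$.
\end{proof}

\begin{lemma}\label{compactness} Suppose that $\tau$ is a shape, $x\in{}^\mu L$ and $Y\s{}^\mu L$.
If for every ultrafilter $u$ on $\mu$ there is $y\in Y$ with $x\le_{\tau,u}y$, then there is a finite $F\s Y$ such that $a_\tau(x)\s\bigcup_{y\in F}a_\tau(y)$.
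\end{lemma}
\begin{proof} By hypothesis, no ultrafilter on $\mu$ includes $\{\mu\setminus K_\tau(x,y)\mid y\in Y\}$.
So there is a finite $F\s Y$, necessarily nonempty, with $\bigcup_{y\in F}K_\tau(x,y)=\mu$.

Write $\tau=(b,\langle c_i\mid i<\mu\rangle,\varepsilon)$. The set $b$ is included in $a_\tau(y)$ for any $y\in F$.
Given $i<\mu$, pick $y\in F$ with $i\in K_\tau(x,y)$. Then
$c_i\cap I^{\varepsilon(i)}_{x(i)}\s c_i\cap I^{\varepsilon(i)}_{y(i)}\s a_\tau(y)$.
\end{proof}

\section{Main Results}

First, here is Proposition~A, which does not depend on the previous section.

\begin{prop} For every infinite cardinal $\kappa=\kappa^{\aleph_0}$, there is a $\sigma$-field $\A$ of size $2^\kappa$ such that $\chi(\St(\A))=\kappa$.
\end{prop}
\begin{proof} Let $\B$ be the $\sigma$-field on ${}^\kappa2$ generated by the sets $e_\xi:=\{z\in{}^\kappa2\mid z(\xi)=0\}$, for $\xi<\kappa$.
Then $|\B|=\kappa$. Each member of $\B$ depends on only countably many coordinates, and so it is either empty or uncountable. Put
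$$\A:=\{b\mathbin\triangle t\mid b\in\B,\ t\s{}^\kappa2\text{ is countable}\}.$$
This is a $\sigma$-field of size $2^\kappa$.

\begin{claim} Every $p\in\St(\A)$ has a base of size $\le\kappa$.
\end{claim}
\begin{proof} If $p$ has a countable member $t$, then $p\cap\mathcal P(t)$ is a base of size $\le\cc\le\kappa$.
Suppose that it has none. Then $b\mathbin\triangle t\in p$ implies $b\in p$, and hence $p$ is generated by $p\cap\B$ together with the co-countable sets. There are two cases.

$\br$ Every countable set is disjoint from some member of $p\cap\B$. Then $p\cap\B$ generates $p$.

$\br$ Some countable set $t^*$ meets every member of $p\cap\B$. Let $t\s{}^\kappa2$ be any countable set.
Pick a countable $J\s\kappa$ such that $z\mapsto z\restriction J$ is injective on $t\cup t^*$, and put
$$b:=\{y\in{}^\kappa2\mid y\restriction J=z\restriction J\text{ for some }z\in t^*\}.$$
Then $b\in\B$. The complement of $b$ misses $t^*$, so that $b\in p$. In addition, $b\setminus t^*$ is disjoint from $t$.
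Therefore, $p$ is generated by $p\cap\B$ together with the one set ${}^\kappa2\setminus t^*$.
\end{proof}

For the lower bound, let $p$ consist of all $b\mathbin\triangle t$ such that $t$ is countable and $b\in\B$ contains the constant function $0$.
As nonempty members of $\B$ are uncountable, $p$ is an ultrafilter of $\A$.
Given fewer than $\kappa$ members $b\mathbin\triangle t$ of $p$, choose $\xi<\kappa$ outside countable supports of all the relevant $b$'s.
For each of them, $b\setminus e_\xi$ is nonempty, and hence uncountable. So none of the given sets is included in $e_\xi$, although $e_\xi\in p$.
\end{proof}

A sequence $\langle p_\alpha\mid\alpha<\theta\rangle$ of points in a space is \emph{right-separated} iff there are open sets $U_\alpha\ni p_\alpha$ such that $p_\alpha\notin U_\beta$ whenever $\beta<\alpha$.
It is \emph{left-separated} iff the same holds with $\beta>\alpha$.
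Recall (see \cite{Ju}) that for an infinite cardinal $\kappa$, $\hL(X)\le\kappa$ iff $X$ has no right-separated sequence of length $\kappa^+$, and $\hd(X)\le\kappa$ iff $X$ has no left-separated sequence of length $\kappa^+$.

\begin{lemma}\label{criterion} Suppose that $\A$ is a field of sets, $\kappa$ is an infinite cardinal, and every sequence $\langle a_\alpha\mid\alpha<\kappa^+\rangle$ of members of $\A$ satisfies both of the following:
\begin{enumerate}
\item some $a_\alpha$ is covered by finitely many sets $a_\beta$ with $\beta<\alpha$;
\item some $a_\alpha$ is covered by finitely many sets $a_\beta$ with $\beta>\alpha$.
\end{enumerate}
Then $\hL(\St(\A))\le\kappa$ and $\hd(\St(\A))\le\kappa$.
\end{lemma}
\begin{proof} A right-separated sequence $\langle p_\alpha\mid\alpha<\kappa^+\rangle$ would provide sets $a_\alpha\in p_\alpha$ such that $a_\beta\notin p_\alpha$ for all $\beta<\alpha$.
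As $p_\alpha$ is an ultrafilter, no finite union of such sets $a_\beta$ can cover $a_\alpha$. This contradicts Clause~(1). In the same way, Clause~(2) excludes left-separated sequences.
\end{proof}

The next result is the Main Theorem.

\begin{thm}\label{main} Suppose that $\mu$ is an infinite cardinal, $\kappa=\kappa^\mu\ge2^{2^\mu}$, and $L$ is an infinite linear order with a separating subset of size $\le\kappa$.

Then $X:=\St(\A_\mu(L))$ satisfies $\hL(X)\le\kappa$ and $\hd(X)\le\kappa$.
\end{thm}
\begin{proof} Let $\langle a_\alpha\mid\alpha<\kappa^+\rangle$ be a sequence of members of $\A_\mu(L)$. We verify the two clauses of Lemma~\ref{criterion}.

There are at most $\kappa$ shapes. So, by Lemma~\ref{normal}, we may fix a shape $\tau$, a set $H\s\kappa^+$ of size $\kappa^+$, and elements $x_\alpha\in{}^\mu L$ such that $a_\alpha=a_\tau(x_\alpha)$ for all $\alpha\in H$.
For each ultrafilter $u$ on $\mu$, put
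\begin{align*}
P_u&:=\{\alpha\in H\mid x_\beta<_{\tau,u}x_\alpha\text{ for all }\beta\in H\text{ with }\beta<\alpha\},\\
Q_u&:=\{\alpha\in H\mid x_\beta<_{\tau,u}x_\alpha\text{ for all }\beta\in H\text{ with }\beta>\alpha\}.
\end{align*}

\begin{claim} There is $\alpha\in H$ that belongs to none of the sets $P_u$ and $Q_u$.
\end{claim}
\begin{proof} The sequence $\langle x_\alpha\mid\alpha\in P_u\rangle$ is $<_{\tau,u}$-increasing, and $\langle x_\alpha\mid\alpha\in Q_u\rangle$ is $<_{\tau,u}$-decreasing.
So $|P_u\cup Q_u|\le\kappa$ by Lemma~\ref{monotone}. As there are only $2^{2^\mu}\le\kappa$ ultrafilters on $\mu$, these sets cannot cover $H$.
\end{proof}

Fix such an $\alpha$. For every ultrafilter $u$, since $\alpha\notin P_u$, there is $\beta\in H\cap\alpha$ with $x_\alpha\le_{\tau,u}x_\beta$.
By Lemma~\ref{compactness}, then, $a_\alpha$ is covered by finitely many sets $a_\beta$ with $\beta\in H\cap\alpha$.
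Likewise, since $\alpha\notin Q_u$ for every $u$, Lemma~\ref{compactness} applies to $x_\alpha$ and $\{x_\beta\mid\beta\in H\setminus(\alpha+1)\}$, and it yields Clause~(2).
\end{proof}

Linear orders that are larger than their density are supplied by the classical lexicographic construction of Hausdorff and Sierpi\'nski.
We append a copy of $\kappa$ in order to get exact values.

\begin{cor}\label{values} Suppose that $\mu,\rho,\kappa,\lambda$ are infinite cardinals such that
$$\kappa=\kappa^\mu\ge2^{2^\mu}\quad\text{and}\quad2^{<\rho}\le\kappa\le\lambda=\lambda^\mu\le2^\rho.$$
Then there is a $\mu$-field whose Stone space $X$ satisfies $\chi(X)=s(X)=\hL(X)=\hd(X)=\kappa$ and $w(X)=\lambda$.
\end{cor}
\begin{proof} Let $D_\rho$ be the set of all $d\in{}^\rho2$ that are eventually equal to $1$. Then $|D_\rho|\le2^{<\rho}\le\kappa$.
This set is separating in ${}^\rho2$: given $y<z$, the function $d$ that agrees with $y$ on $\Delta(y,z)+1$ and takes the value $1$ elsewhere satisfies $y\le d<z$.

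Pick $L_0$ of size $\lambda$ with $D_\rho\s L_0\s{}^\rho2$, and let $L$ be the ordered sum of $L_0$ followed by the ordinal $\kappa$.
As $\max(L_0)\in D_\rho$, the set $D_\rho\cup\kappa$ is separating in $L$.
Put $\A:=\A_\mu(L)$ and $X:=\St(\A)$. By \eqref{size}, $w(X)=\lambda$. By Theorem~\ref{main}, $\hL(X)\le\kappa$ and $\hd(X)\le\kappa$.
In view of \eqref{bounds}, it remains to bound $s(X)$ and $\chi(X)$ from below.

For every $\xi<\kappa$, the singleton $\{\xi+1\}=I_{\xi+1}\setminus I_\xi$ is an atom of $\A$. So $X$ has at least $\kappa$ isolated points, and $s(X)\ge\kappa$.

\begin{claim} $\chi(X)\ge\theta$ for every regular cardinal $\theta$ with $\mu<\theta\le\kappa$.
\end{claim}
\begin{proof} The sets that either include or avoid a nonempty final segment of $\theta$ form a $\mu$-field on $L$, and every $I_z$ belongs to it. Thus
$$p:=\{a\in\A\mid\theta\setminus\xi\s a\text{ for some }\xi<\theta\}$$
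is an ultrafilter of $\A$. Any family of fewer than $\theta$ members of $p$ has a common point $\xi<\theta$.
Then no member of that family is included in $L\setminus I_\xi$, which belongs to $p$.
\end{proof}

As $\kappa>\mu$, the supremum of these cardinals $\theta$ is $\kappa$. Hence $\chi(X)\ge\kappa$.
\end{proof}

For Corollary~A, let $\rho$ be the least cardinal with $2^\rho>\kappa$, and let $\lambda:=\kappa^+$.
Then $2^{<\rho}\le\kappa$, and $\lambda^\mu=\lambda\cdot\kappa^\mu=\lambda$ by Hausdorff's formula.
For Corollary~B, let $\rho:=\kappa$ and $\lambda:=2^\kappa$, noting that a strong limit cardinal $\kappa$ of cofinality $>\mu$ satisfies $2^{<\kappa}=\kappa=\kappa^\mu\ge2^{2^\mu}$.

\medskip

Proposition~B shows that the number of ultrafilters is a real obstacle in the proof of Theorem~\ref{main}.

\begin{prop} There is a linear order $L$ with a separating subset of size $\le\cc$ such that $s(\St(\A_{\aleph_0}(L)))>\cc$.
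\end{prop}
\begin{proof} Let $\rho$ be the least cardinal with $2^\rho>\cc$, and let $L:=\omega\times{}^\rho2$, ordered lexicographically.
With $D_\rho$ as in the proof of Corollary~\ref{values}, the set $\omega\times D_\rho$ is separating and has size $\le\cc$.

As $\rho\le\cc$, the Hewitt--Marczewski--Pondiczery theorem gives a set $\{f_n\mid n<\omega\}$ that is dense in the Cantor cube ${}^\rho2$.
Writing $+$ for coordinatewise addition modulo $2$, define for each $y\in{}^\rho2$:
$$a_y:=\bigcup_{n<\omega}\{(n,z)\mid z\in{}^\rho2,\ z\le y+f_n\}.$$
Each block $\{n\}\times{}^\rho2$ has a last element, so the blocks belong to $\A_{\aleph_0}(L)$, and hence so does $a_y$.

Let $y\in{}^\rho2$, and let $F\s{}^\rho2\setminus\{y\}$ be finite.
By density, there is $n<\omega$ such that $y+f_n$ takes the value $1$ at $\Delta(y,z)$ for all $z\in F$.
Then $z+f_n<y+f_n$ for all $z\in F$, and so $(n,y+f_n)\in a_y\setminus\bigcup_{z\in F}a_z$.

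It follows that for each $y$, some ultrafilter $p_y$ contains $a_y$ and no $a_z$ with $z\neq y$. These ultrafilters form a discrete set of size $2^\rho$.
\end{proof}

Finally, we prove Proposition~C. Here, $\Add(\omega_1,\lambda)$ is the set of countable partial functions from $\lambda\times\omega_1$ to $2$, ordered by reverse inclusion.

\begin{prop} Suppose that \ch\ holds, and $\lambda=\lambda^{\aleph_1}$ is an infinite cardinal.

In $V^{\Add(\omega_1,\lambda)}$, there is a $\sigma$-field whose Stone space $X$ satisfies
$\chi(X)=s(X)=\hL(X)=\hd(X)=\cc=\aleph_1$ and $w(X)=2^\cc=\lambda$.
\end{prop}
\begin{proof} The forcing is $\sigma$-closed and $\aleph_2$-cc. So it preserves cardinals, adds no countable sequences of ground model sets, and forces $\cc=\aleph_1$ and $2^{\aleph_1}=\lambda$.

Let $\langle g_\zeta\mid\zeta<\lambda\rangle$ be the generic sequence of elements of ${}^{\omega_1}2$.
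Let $D$ be the set of elements of ${}^{\omega_1}2$ that are eventually equal to $1$. Then $D\in V$ and $|D|=\aleph_1$.
Put $L:=D\cup\{g_\zeta\mid\zeta<\lambda\}$, $\A:=\A_{\aleph_0}(L)$ and $X:=\St(\A)$.
The set $D$ is separating in $L$, and $w(X)=\lambda$ by \eqref{size}.

For $x,y,z\in{}^\omega L$, say that $x$ is \emph{between} $y$ and $z$ iff $y(n)\le x(n)\le z(n)$ for all $n<\omega$.

\begin{claim} In the extension, for every sequence $\langle x_\alpha\mid\alpha<\omega_2\rangle$ of elements of ${}^\omega L$:
\begin{enumerate}
\item there are $\beta,\gamma<\alpha<\omega_2$ such that $x_\alpha$ is between $x_\beta$ and $x_\gamma$;
\item there are $\alpha<\beta,\gamma<\omega_2$ such that $x_\alpha$ is between $x_\beta$ and $x_\gamma$.
\end{enumerate}
\end{claim}
\begin{proof} Work in $V$, and suppose that a condition $p$ forces that $\langle\dot x_\alpha\mid\alpha<\omega_2\rangle$ is such a sequence.
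Using $\sigma$-closure, for each $\alpha<\omega_2$ find a condition $p_\alpha\supseteq p$ and a function $e_\alpha:\omega\rightarrow D\cup\lambda$ such that:
\begin{itemize}
\item if $e_\alpha(n)\in D$, then $p_\alpha$ forces $\dot x_\alpha(n)=e_\alpha(n)$;
\item if $e_\alpha(n)\in\lambda$, then $p_\alpha$ forces $\dot x_\alpha(n)=\dot g_{e_\alpha(n)}$;
\item $\dom(p_\alpha)=F_\alpha\times\delta_\alpha$, where $\delta_\alpha<\omega_1$, $F_\alpha$ is countable, and $\rng(e_\alpha)\cap\lambda\s F_\alpha$.
\end{itemize}
By \ch\ and the $\Delta$-system lemma, there is $H\s\omega_2$ of size $\aleph_2$ such that $\langle F_\alpha\mid\alpha\in H\rangle$ is a $\Delta$-system with some root $F$, and none of the following depends on $\alpha\in H$:
\begin{itemize}
\item the ordinal $\delta:=\delta_\alpha$, and the function $p_\alpha\restriction(F\times\delta)$;
\item the set $N:=\{n<\omega\mid e_\alpha(n)\in F_\alpha\setminus F\}$, and the function $e_\alpha\restriction(\omega\setminus N)$;
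\item the function $(n,\xi)\mapsto p_\alpha(e_\alpha(n),\xi)$ on $N\times\delta$.
\end{itemize}

Let $\alpha,\beta,\gamma$ be any three distinct elements of $H$. Then $p_\alpha\cup p_\beta\cup p_\gamma$ is a condition. Extend it to a condition $q$ by setting
$$(q(\zeta,\delta),q(\zeta,\delta+1)):=\begin{cases}
(0,0),&\text{if }\zeta\in F_\beta\setminus F;\\
(0,1),&\text{if }\zeta\in F_\alpha\setminus F;\\
(1,0),&\text{if }\zeta\in F_\gamma\setminus F.
\end{cases}$$

$\br$ If $n\in\omega\setminus N$, then $q$ forces $\dot x_\beta(n)=\dot x_\alpha(n)=\dot x_\gamma(n)$.

$\br$ If $n\in N$, then $q$ forces that these three functions agree below $\delta$. By their values at $\delta$ and $\delta+1$, it forces $\dot x_\beta(n)<\dot x_\alpha(n)<\dot x_\gamma(n)$.

So $q$ extends $p$ and forces that $\dot x_\alpha$ is between $\dot x_\beta$ and $\dot x_\gamma$.
As $\alpha$ may be taken to be either the largest or the least of the three indices, both clauses follow by density.
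\end{proof}

Work in the extension, and let $\langle a_\alpha\mid\alpha<\omega_2\rangle$ be a sequence of members of $\A$.
The setting of Section~2 applies with $\mu=\aleph_0$ and $\kappa=\aleph_1$.
So, after passing to a subsequence, we may assume that $a_\alpha=a_\tau(x_\alpha)$ for a single shape $\tau=(b,\langle c_n\mid n<\omega\rangle,\varepsilon)$.

If $x_\alpha$ is between $x_\beta$ and $x_\gamma$, then $I^0_{x_\alpha(n)}\s I^0_{x_\gamma(n)}$ and $I^1_{x_\alpha(n)}\s I^1_{x_\beta(n)}$ for all $n<\omega$, and hence $a_\alpha\s a_\beta\cup a_\gamma$.
Thus, the claim verifies both clauses of Lemma~\ref{criterion}, and so $\hL(X)\le\aleph_1$ and $\hd(X)\le\aleph_1$.
On the other hand, $X$ contains a copy of $\beta\omega$, so that $\chi(X)\ge\cc$ and $s(X)\ge\cc$. By \eqref{bounds}, all four functions are equal to $\aleph_1$.
\end{proof}

\end{document}
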